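\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\dd}{\mathbf{d}}

\title[Twisting surfaces on complete intersections]{A Sharp Existence Theorem for Twisting Surfaces on Smooth Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^n$ be any smooth nonlinear complete intersection of type $(d_1,\ldots,d_c)$ and dimension at least $3$. We show that $X$ contains an $m$-twisting surface of class $(a,e)$ if and only if $\sum d_\kappa^2\le n+1$ and $ae(n+1-\sum d_\kappa^2)\ge (m-1)(a(n+1-\sum d_\kappa)-2)$. Thus DeLand's theorem on $2$-twisting surfaces holds with no hypothesis on the Fano scheme of lines, and the surfaces exist in every class that Riemann--Roch allows. As an application, we prove that spaces of rational curves through $m$ general points of $X$ are rationally connected in an explicit range of degrees, which misses only the boundary case of the range predicted by adjunction.
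\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$. We keep the following assumptions throughout.

\begin{setup}\label{setup}
$X\subset\PP^n$ is a smooth complete intersection of type $(d_1,\ldots,d_c)$, with $c\ge1$, all $d_\kappa\ge2$, and $\dim X\ge3$. It is not assumed to be general. We put
$$\iota_1=n+1-\sum d_\kappa,\qquad \iota_2=n+1-\sum d_\kappa^2 .$$
\end{setup}

Let $\Sigma=\PP^1\times\PP^1$, with coordinates $(s,t)$, and let $\pi(s,t)=t$. The line bundle $\OO(k,l)$ has degree $k$ in $s$ and degree $l$ in $t$. For $f:\Sigma\to X$, let $\mc N_f$ be the normal sheaf of $(\pi,f):\Sigma\to\PP^1\times X$.

\begin{defn}[\cite{dJS}, Section 7; \cite{DeL}, Definition 5.1]
A morphism $f:\Sigma\to X$ has \emph{class} $(a,e)$ if $f^*\OO(1)=\OO(a,e)$. It is an \emph{$m$-twisting surface} if $f^*T_X$ is globally generated, $(\pi,f)$ is finite, and $H^1(\Sigma,\mc N_f(-1,-m))=0$.
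\end{defn}

Surfaces of this kind were introduced by Harris and Starr \cite{HS}. They play the role for rational simple connectedness that very free curves play for rational connectedness. In particular, a very twisting surface ruled by lines (the case $m=2$, $a=1$) is the hypothesis hardest to verify in the theorem of de Jong, He and Starr on rational sections over surfaces \cite{dJHS}. Starr \cite{Starr} found such surfaces on a general hypersurface with $d^2\le n$. De Jong and Starr \cite{dJS} found $1$-twisting quadric surfaces on $X$ when $\iota_2\geq1$, and $2$-twisting surfaces when $\sum(2d_\kappa^2-d_\kappa)\le n+1$. The result closest to ours is the following.

\begin{thm}[DeLand \cite{DeL}, Theorem 1.5]
If $\sum d_\kappa^2\le n$ and the Fano scheme of lines on $X$ is smooth, then $X$ contains a $2$-twisting surface.
\end{thm}

DeLand deduces this from a general criterion for relatively very free curves, applied to the space of pointed lines on $X$. He removes the smoothness hypothesis for cubics, for intersections of two quadrics, and for $n$ much larger than the degrees (\cite{DeL}, Corollary 6.15). He does not determine the class of the surface. Our main theorem decides existence for every $X$, every class and every $m$.

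\begin{thm}\label{thm_main}
Let $X$ be as in Setup~\ref{setup}, and let $a,e,m\ge1$. Then $X$ contains an $m$-twisting surface of class $(a,e)$ if and only if
$$\iota_2\ge0\qquad\text{and}\qquad ae\,\iota_2\ge(m-1)(a\iota_1-2).$$
\end{thm}

\begin{cor}
$X$ contains a $2$-twisting surface of some class $(a,e)$ with $a,e\geq 1$ if and only if $\sum d_\kappa^2\le n$. In that case it contains one of class $(1,e)$ if and only if
$$e\ \ge\ \frac{n-1-\sum d_\kappa}{n+1-\sum d_\kappa^2}.$$
\end{cor}

For hypersurfaces with $n=d^2$, the necessity of $e\ge d^2-d-1$ was noted in \cite{Starr}, Section 2. The corollary shows that every smooth hypersurface attains this bound.

Knowing the exact classes gives an effective form of strong rational simple connectedness. For $e,m\geq1$ put
$$\nu(e,m)=e\,\iota_2+\iota_1-m\Big(n-\sum\binom{d_\kappa+1}{2}\Big).$$

\begin{thm}\label{thm_rsc}
Suppose that $\sum d_\kappa^2\le n$ and $\dim X\ge5$. Let $e\ge m\ge4$, and let $p_1,\ldots,p_m\in\PP^1$ be distinct. If $\nu(e,m)\ge2$, then
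$$ev:\Mor_e(\PP^1,X)\to X^m,\qquad g\mapsto(g(p_1),\ldots,g(p_m)),$$
is dominant, and its general fiber is irreducible and rationally connected.
\end{thm}

The condition $\dim X\ge5$ excludes only the quadrics of dimensions $3$ and $4$. We will see that the general fiber is an open subset of a projective complete intersection with canonical bundle $\OO(-\nu(e,m))$. So adjunction predicts the range $\nu\ge1$, and we prove all of it except $\nu=1$. For example, every smooth cubic in $\PP^9$ contains a $2$-twisting surface of class $(1,e)$ exactly when $e\ge5$, and Theorem~\ref{thm_rsc} applies to it when $e\ge3m-5$.

As in \cite{Starr} and \cite{DeL}, we build twisting surfaces by gluing quadric surfaces. Each quadric contributes a subspace of positive directions. Those papers show that the positive directions eventually span. We prove the stronger fact that these subspaces are in general position with respect to \emph{every} subspace of a natural ambient space (Section~\ref{section_quadrics}). This allows us to compute as if they were arbitrary subspaces. In Section~\ref{section_construction} we smooth an $a\times e$ array of quadrics and compute the splitting type of the result. Sections~\ref{section_prelims} and~\ref{section_twisting} are preparatory, and Theorem~\ref{thm_rsc} is proved in Section~\ref{section_rsc}.

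\begin{notat}
We write $\PP^n=\PP(V)$ for the space of lines in $V$, and $\wh X\subset V$ for the cone defined by the equations $F_1,\ldots,F_c$ of $X$. We put $\dd=\sum d_\kappa$ and $r=\iota_1-2$. A vector bundle on $\PP^1$ is \emph{almost balanced} if the degrees of its summands differ by at most $1$. A variety is called rationally connected if a smooth projective model is. We often use that, on a smooth projective variety, all rational curves of bounded degree through a general point are free (\cite{Kol}, II.3.10--11).
\end{notat}

\section{Preliminaries}\label{section_prelims}

\begin{defn}
Subspaces $A,B$ of a vector space $L$ are \emph{transverse} if $A\cap B=0$ or $A+B=L$. A family of $k$-dimensional subspaces of $L$, parameterized by an irreducible variety, is \emph{mobile in $L$} if for each $B\subset L$ the general member is transverse to $B$.
\end{defn}

Let $\psi:L\to M$ be linear and let $M'\subset M$ be a subspace. A general member $A$ of a mobile family is transverse to $\psi^{-1}(M')$, so
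\begin{equation}\label{eq_mobile}
\dim(\psi(A)+M')=\min\{k+\dim M',\ \dim(\psi(L)+M')\}.
\end{equation}
No $k$-dimensional subspace of $L$ gives a larger value.

\begin{lem}\label{lem_exchange}
Let $\psi_i:L_i\to M$ be finitely many linear maps. For each $i$, let a mobile family of $k_i$-dimensional subspaces of $L_i$ be given. For general members $A_i$, chosen independently, $\dim\sum\psi_i(A_i)$ is as large as for any choice of $k_i$-dimensional subspaces of the $L_i$.
\end{lem}

\begin{proof}
Start from an optimal choice, and replace its subspaces one at a time by general members of the families. By \eqref{eq_mobile} the dimension never drops. Finally, the dimension is lower semicontinuous on the product of the parameter spaces.
\end{proof}

Let $\mc G$ be a vector bundle on $\PP^1$ and let $A\subset\mc G|_p$ be a subspace. The \emph{modification} $\mc G[A]$ is the sheaf of sections of $\mc G$ with at most a simple pole at $p$ and with polar part in $A$. The next lemma is standard; compare \cite{Ran}.

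\begin{lem}\label{lem_modification}
Let $B_j\subset\mc G|_p$ be the fiber of the sum of the summands of degree at least $j$. If $A$ has dimension $k$ and is transverse to every $B_j$, then the splitting type of $\mc G[A]$ is obtained by adding $1$ to the $k$ smallest degrees of $\mc G$. In particular, if $\mc G$ is almost balanced, so is $\mc G[A]$.
\end{lem}

\begin{proof}
We have $\mc G[A](-p)=\ker(\mc G\to\mc G|_p/A)$, and $B_j$ is the image of $H^0(\mc G(-j))$ in the fiber. Hence
$$h^0(\mc G[A](-j-1))=h^0(\mc G(-j-1))+\dim(A\cap B_j).$$
These numbers determine the splitting type. They are the same as when $A$ is the fiber of the sum of the $k$ smallest summands.
\end{proof}

Our mobile families will consist of tangent spaces. We detect them with the next two lemmas. The second is a weighted form of the classical fact that a hyperplane cannot be tangent to a smooth nondegenerate complete intersection along a curve.

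\begin{lem}\label{lem_projection}
Let $S$ be a smooth irreducible locally closed subvariety of a vector space, with all tangent spaces contained in a subspace $L$. Suppose the general tangent space is not transverse to $B\subset L$. Then through a general point of $S$ there passes an irreducible curve $\Gamma\subset S$, contained in a translate of $B$, with the following property: some linear form $\xi$ with $\xi|_L\neq0$ vanishes on $T_zS+B$ for all $z\in\Gamma$.
\end{lem}

\begin{proof}
Project $S$ along $B$. After shrinking $S$, this is a smooth map onto a smooth variety. Its fibers have positive dimension, since $T_zS\cap B\ne0$. Along a fiber, $T_zS+B$ is constant, being the preimage of a tangent space of the image. It is a proper subspace of $L$ by assumption.
\end{proof}

\begin{lem}\label{lem_tangency}
Give the coordinates of $\CC^N$ positive integer weights. Let $\wh\Gamma\subset\CC^N$ be an irreducible closed weighted cone of dimension at least $2$. Let $G_i$ be weighted homogeneous polynomials whose differentials are independent at every point of $\wh\Gamma\setminus0$. Let $\Theta$ be homogeneous of degree $1$, with $d\Theta$ in the span of the $dG_i$ at all these points. Then $\Theta$ is a linear combination of the $G_i$ of degree $1$.
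\end{lem}

\begin{proof}
Write $d\Theta=\sum h_i\,dG_i$. The function $h_i$ is regular on $\wh\Gamma\setminus0$ and homogeneous of degree $1-\deg G_i$. Since $(\wh\Gamma\setminus0)/\CC^*$ is projective of positive dimension, $h_i$ vanishes if this degree is negative and is constant if it is zero.
\end{proof}

\section{The Numerical Condition on Twisting Surfaces}\label{section_twisting}

Let $\wh T$ be the vector bundle on $X$ appearing in the exact sequences
\begin{equation}\label{eq_That}
0\to\wh T\to V\otimes\OO(1)\xrightarrow{\,dF\,}\bigoplus\OO(d_\kappa)\to0,
\qquad 0\to\OO\to\wh T\to T_X\to0 .
\end{equation}
A map $g:\PP^1\to X$ of degree $a$ is free if and only if $H^1(g^*\wh T(-1))=0$. Equivalently,
\begin{equation}\label{eq_free}
dF|_g:V\otimes H^0(\OO(a-1))\to\bigoplus H^0(\OO(ad_\kappa-1))
\end{equation}
is surjective. The same criterion holds on any smooth complete intersection. For $f:\Sigma\to X$ put
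$$\wh{\mc E}_f=\pi_*\big(f^*\wh T(-1,0)\big),\qquad\mc E_f=\pi_*\big(\mc N_f(-1,0)\big).$$

\begin{lem}\label{lem_E}
Let $f$ have class $(a,e)$ with $a\ge1$, and suppose that $f$ is free on every fiber of $\pi$. Then there is an exact sequence of vector bundles
$$0\to\OO^2\to\wh{\mc E}_f\to\mc E_f\to0,$$
where $\OO^2$ is given by the vertical vector fields vanishing on a fixed section $s=\mathrm{const}$. The bundle $\mc E_f$ has rank $a\iota_1-2$ and degree $ae\iota_2$, and $H^i(\mc N_f(-1,-m))=H^i(\mc E_f(-m))$.
\end{lem}

\begin{proof}
The direct images of $\OO(-1,0)$ vanish, so $\wh{\mc E}_f=\pi_*(f^*T_X(-1,0))$. By freeness, $R^1\pi_*$ vanishes on $f^*\wh T(-1,0)$, and hence on its quotient $\mc N_f(-1,0)$. Push forward the twist of $0\to T_\pi\to f^*T_X\to\mc N_f\to0$, where $T_\pi=\OO(2,0)$. This gives the stated sequence. Its first map is injective on each fiber, because $f$ is nonconstant there. The rank and degree follow from
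$$0\to\wh{\mc E}_f\to\OO(e)^{a(n+1)}\to\bigoplus\OO(ed_\kappa)^{ad_\kappa}\to0,$$
and the last assertion follows from the Leray spectral sequence.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm_main}]
An $m$-twisting surface satisfies the hypothesis of Lemma~\ref{lem_E}, and $H^1(\mc E_f(-m))=0$. Hence
$$0\le\chi(\mc E_f(-m))=ae\iota_2-(m-1)(a\iota_1-2).$$
As $a\iota_1-2$ is a rank, this forces $\iota_2\ge0$.
\end{proof}

From now on we assume $\iota_2\ge0$. Then $r=\iota_2+\sum d_\kappa(d_\kappa-1)-2$ satisfies $r\ge\iota_2$. Also $r\ge1$, since $X$ is not a quadric surface.

\section{Lines and Quadric Surfaces on Complete Intersections}\label{section_quadrics}

\subsection{Lines Through a General Point}

Let $x\in\wh X$ be general, and choose a splitting $V=\CC x\oplus V'$. Write
\begin{equation}\label{eq_polar}
F_\kappa(\zeta x+z)=\sum_{k=1}^{d_\kappa}\zeta^{d_\kappa-k}F_\kappa^{(k)}(z),
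\end{equation}
with $F_\kappa^{(k)}$ homogeneous of degree $k$ on $V$. These forms define the scheme $Y\subset\PP(V')$ of lines on $X$ through $[x]$. Its cone $\wh Y$ lies in the subspace $T'\subset V'$ defined by the linear forms $F^{(1)}_\kappa$. All lines through $[x]$ are free, so by \eqref{eq_free} the $dF^{(k)}_\kappa$ are independent along $\wh Y\setminus0$. Thus $Y$ is a smooth complete intersection of dimension $r\ge1$, and in particular it is irreducible. For $u\in\wh Y\setminus0$ put
$$E_u=\{v\in V:\ dF|_{x+su}(v)=0\text{ for all }s\}=\CC x\oplus E'_u,\qquad E'_u=T_u\wh Y.$$
The space $E'_u$ has dimension $r+1$ and codimension $\dd-c$ in $T'$.

\begin{lem}\label{lem_lines}
The family $(E'_u)$ is mobile in $T'$. For fixed $u$ and general $w\in\wh Y$, the following hold.
\begin{enumerate}
\item[(i)] $u\notin E'_w$. In particular the line joining $[u]$ and $[w]$ does not lie on $Y$.
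\item[(ii)] $L'=E'_u\cap E'_w$ has dimension at least $\iota_2$, and is transverse in $E'_u$ to any finitely many subspaces given in advance.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem_tangency}, a linear form which is nonzero on $T'$ cannot vanish on $E'_u$ for all $u\neq0$ in a cone of dimension at least $2$. In particular $\wh Y$ spans $T'$. Suppose the general $E'_u$ is not transverse to $B$. Then $B\ne T'$, so a general $u$ is not in $B$. The curve $\Gamma\subset u+B$ of Lemma~\ref{lem_projection} therefore generates a cone of dimension $2$. This is a contradiction, and the family is mobile.

Consequently $\dim(B\cap E'_w)=\max\{0,\dim B-(\dd-c)\}$ for any given $B\subset T'$ and general $w$. Taking $B=\CC u$ gives (i). Taking $B=E'_u$ gives
$$\dim L'=r+1-(\dd-c)=\iota_2-1+\sum(d_\kappa-1)^2\ge\iota_2 .$$
Taking $B\subset E'_u$ gives the rest of (ii).
\end{proof}

\subsection{Quadric Surfaces Through Two Lines}

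For $u,w\in\wh Y$ and $y\in V$, put
$$q_y(s,t)=x+su+tw+st\,y,\qquad S=S(x,u,w)=\{y\in V:\ F(q_y)\equiv0\}.$$
The set $S$ is defined by $\sum d_\kappa^2$ equations $\Phi_{\kappa kl}$, the coefficients of $s^kt^l$ in $F_\kappa(q_y)$ for $1\le k,l\le d_\kappa$. The common kernel of their differentials in $y$ is
$$A_y=\{v\in V:\ dF|_{q_y(s,t)}(v)=0\text{ for all }s,t\}.$$
It is contained in $L=E_u\cap E_w=\CC x\oplus L'$.

\begin{prop}\label{prop_quadrics}
Let $x\in\wh X$ and $(u,w)\in\wh Y^2$ be general.
\begin{enumerate}
\item[(i)] For every $y\in S$, the map $q_y$ embeds $\Sigma$ as a smooth quadric, and the fibers of $\pi$ map to free lines. The bundle $\wh{\mc E}_{q_y}$ is globally generated, and the $d\Phi_{\kappa kl}$ are independent at $y$.
\item[(ii)] $S$ is nonempty. Hence it is smooth of pure dimension $\iota_2$, with tangent spaces $A_y$.
\item[(iii)] As $y$ ranges over any component of $S$, the family $(A_y)$ is mobile in $L$.
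\end{enumerate}
\end{prop}

The existence of such quadrics for $\iota_2\ge1$ is due to de Jong and Starr \cite{dJS}. The new point is (iii).

\begin{proof}
(i) Let $P\subset V^3$ be the variety of triples $(x,u,w)$ such that all lines of $X$ through $[x]$ are free, and $\langle x,u\rangle$, $\langle x,w\rangle$ define lines $\ell_u$, $\ell_w$ of $X$. It is smooth and irreducible. A tangent vector to $P$ is a triple $(\dot x,\dot u,\dot w)$ such that $\dot x+s\dot u$ and $\dot x+t\dot w$ are sections of $\wh T$ on $\ell_u$ and $\ell_w$. Adding multiples of $x$ to $u$ and $w$ only reparameterizes the maps $q_y$. So it suffices to prove (i) for a general point of $P$.

By Lemma~\ref{lem_lines}(i), $\langle x,u,w\rangle$ is not contained in $\wh X$. If $y\in S$ lay in this span, $q_y$ would dominate the corresponding plane. Hence $x,u,w,y$ are independent, and $q_y$ is an embedding.

Stratify the set of quadruples $(x,u,w,y)$ with $y\in S(x,u,w)$ by smooth varieties, and apply generic smoothness to their projections to $P$. Over a general point of $P$, and for \emph{every} $y\in S$, each tangent vector to $P$ then lifts to a section
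$$\dot x+s\dot u+t\dot w+st\,\dot y\in H^0(\Sigma,q_y^*\wh T).$$
Since $\ell_u$ and $\ell_w$ are free, $q_y^*\wh T$ is therefore generated by global sections along the curve $s=0$. This curve meets every fiber of $\pi$. A bundle on $\PP^1$ which is generated by global sections at one point is globally generated, so all fibers are free.

Now take $\dot x=\dot w=0$ and $\dot u\in E_u$ arbitrary. The lifts show that $\wh{\mc E}_{q_y}$ is generated by global sections at $t=0$, and hence everywhere. Thus $H^1(q_y^*\wh T(-1,-1))=H^1(\wh{\mc E}_{q_y}(-1))=0$. By \eqref{eq_That}, the map $V\to\bigoplus H^0(\OO(d_\kappa-1,d_\kappa-1))$ is surjective. This map is the differential of $\Phi$.

\smallskip
(ii) We compactify $S$. Take variables $z\in V'$ and $\lambda$ of weight $1$, and $\mu$ of weight $2$. Reduce
$$F_\kappa(\zeta x+\sigma u+\tau w+z)\quad\text{modulo}\quad\sigma\tau-\lambda\zeta-\mu$$
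to a combination of monomials in $\zeta,\sigma,\tau$ not divisible by $\sigma\tau$. There are $2j+1$ such monomials of degree $j$, and their coefficients are weighted homogeneous of degree $d_\kappa-j$ in $(z,\lambda,\mu)$. For $j=d_\kappa$ the coefficients vanish, because $u,w\in\wh Y$. Call the remaining $\sum d_\kappa^2$ coefficients $G_i$, and let $Z\subset V'\times\CC^2$ be the cone they define.

For $\lambda=1$, substitute $\zeta=\sigma\tau-\mu$, $s=1/\tau$, $t=1/\sigma$ and $y=z-\mu x$. This identifies $Z\cap\{\lambda=1\}$ with $S$, and relates the $G_i$ to the $\Phi_{\kappa kl}$ by a unitriangular matrix. By (i) and homogeneity, the $dG_i$ are independent on $Z\cap\{\lambda\ne0\}$.

\smallskip
\emph{Claim. At each nonzero point of $Z\cap\{\lambda=0\}$, the differentials of the $G_i$ with respect to $z$ alone are independent.}

By homogeneity we may fix $\mu=1$ or $\mu=0$. By \eqref{eq_polar}, the $G_i$ at $\lambda=0$ are the coefficients of the polynomials $F_\kappa^{(k)}(\sigma u+\tau w+z)$ modulo $\sigma\tau-\mu$, apart from the extreme coefficients $F^{(k)}_\kappa(u)$ and $F^{(k)}_\kappa(w)$. Regard all the coefficients, including these, as equations on $(u,w,z)\in (V')^3$. At the points in question $u,w,z$ are independent, since otherwise the line joining $[u]$ and $[w]$ would lie on $Y$.

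If $\mu=1$, the equations say that $\sigma^2u+\sigma z+w$ is a conic on $Y$. It passes through the general point $[u]$, so it is free, and the equations have independent differentials. If $\mu=0$, they say that $z\in\wh Y$ and that the lines joining $[z]$ to $[u]$ and to $[w]$ lie on $Y$. Both lines are free. The three groups of equations then have independent differentials in $z$, in $u$ and in $w$ respectively, and the Jacobian is block triangular. In both cases, generic smoothness for the projection to $(u,w)\in\wh Y^2$ proves the Claim.

\smallskip
Thus $\dim(Z\cap\{\lambda=0\})\le\iota_2$, while $\dim Z\ge n+2-\sum d_\kappa^2=\iota_2+1$. So $S\ne\emptyset$.

\smallskip
(iii) Suppose not. Lemma~\ref{lem_projection} gives a curve $\Gamma\subset S$ and a linear form $\xi$, nonzero on $L$, which vanishes on $A_y$ for all $y\in\Gamma$ and has a constant value $\xi_0$ on $\Gamma$. Let $\wh\Gamma\subset Z$ be the closed $2$-dimensional cone generated by $\Gamma$. Homogenize $\xi(y)-\xi_0$ by setting
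$$\Theta=\begin{cases}\xi(z)-\xi_0\lambda&\text{if }\xi(x)=0,\\ \lambda\,\xi(z)-\mu\,\xi(x)-\xi_0\lambda^2&\text{if }\xi(x)\ne0.\end{cases}$$
Then $\Theta$ vanishes on $\wh\Gamma$. Along $\Gamma$, the differential $d\Theta$ kills the tangent space of $S$ and the Euler vector, so it lies in the span of the $dG_i$. The $dG_i$ are independent on all of $Z\setminus0$, so by homogeneity and continuity this remains true on $\wh\Gamma\setminus0$.

Suppose $\xi(x)=0$. By Lemma~\ref{lem_tangency}, $\Theta$ is a combination of the $G_i$ of degree $1$. At $\lambda=0$ these are the coefficients of $dF|_{\zeta x+\sigma u}(z)$ and $dF|_{\zeta x+\tau w}(z)$, which vanish for $z\in L'$. So $\xi|_L=0$, a contradiction.

Suppose $\xi(x)\ne0$. The cone $\wh\Gamma$ has a nonzero point with $\lambda=0$. At that point $d\Theta=\xi(z)\,d\lambda-\xi(x)\,d\mu$ is nonzero and has no $dz$ component. This contradicts the Claim.
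\end{proof}

\section{Construction of the Surfaces}\label{section_construction}

By Lemma~\ref{lem_E}, sufficiency in Theorem~\ref{thm_main} follows from the next statement.

\begin{thm}\label{thm_balanced}
If $\iota_2\ge0$, then for all $a,e\ge1$ there is a morphism $f:\Sigma\to X$ of class $(a,e)$ such that $f^*T_X$ is globally generated and $\mc E_f$ is almost balanced.
\end{thm}

We first solve a problem in linear algebra. We then show that it computes the limit of $\mc E_f$ as $f$ degenerates to a union of $ae$ quadrics.

\subsection{Choosing the Quadrics}

Fix general $x\in\wh X$ and $u\in\wh Y$, and write $E=E_u$ and $E'=E'_u$. Put
$$h=\Big\lfloor\frac{ae\iota_2}{a\iota_1-2}\Big\rfloor .$$
Choose distinct $s_1,\ldots,s_a\in\CC$ and distinct $t_1,\ldots,t_e,\theta_1,\ldots,\theta_{h+1}\in\CC$. Define a $2$-dimensional subspace $U\subset E^a$ by
$$U=\begin{cases}\langle x,u\rangle&\text{if }a=1,\\ \{(\ell(s_1)x,\ldots,\ell(s_a)x):\ \ell\in\CC[s],\ \deg\ell\le1\}&\text{if }a\ge2.\end{cases}$$
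Let $M=E^a/U$, of dimension $a\iota_1-2$, and let $\psi_i:E\to M$ be induced by the $i$-th factor. For subspaces $A_{ij}\subset E$, with $1\le i\le a$ and $1\le j\le e$, and for $l=h,h+1$, define
$$\Psi_l:\bigoplus_{i,j}A_{ij}\to M^l,\qquad(v_{ij})\mapsto\Big(\sum_{i,j}\frac{\psi_i(v_{ij})}{\theta_k-t_j}\Big)_{1\le k\le l}.$$

\begin{prop}\label{prop_linear}
There are $w_1,\ldots,w_e\in\wh Y$, with each $(x,u,w_j)$ satisfying Proposition~\ref{prop_quadrics}, and points $y_{ij}\in S(x,u,w_j)$, such that for $A_{ij}=A_{y_{ij}}$ the map $\Psi_h$ is surjective and the map $\Psi_{h+1}$ is injective.
\end{prop}

\begin{proof}
We may assume $\iota_2\ge1$. Put $L'_j=E'\cap E'_{w_j}$. By Proposition~\ref{prop_quadrics}(iii) and Lemma~\ref{lem_exchange}, it suffices to obtain the conclusion for \emph{some} $\iota_2$-dimensional subspaces $A_{ij}\subset\CC x\oplus L'_j$.

We will choose them so that, for each $j$, the map $\bigoplus_iA_{ij}\to M$ is injective, with image $M_j$ say. Let $\mc G$ be the modification of $M\otimes\OO_{\PP^1}$ along $M_j$ at $t_j$, for all $j$. It has degree $ae\iota_2$, and $\Psi_l$ is the evaluation map
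$$H^0(\mc G(-\infty))\to\bigoplus_{k\le l}\mc G|_{\theta_k}.$$
So it suffices that all summands of $\mc G$ have degree $h$ or $h+1$. We use the following consequence of Lemma~\ref{lem_lines}(ii).
\begin{enumerate}
\item[$(*)$] For general $w_j$, a general subspace of $L'_j$ of any dimension at most $\iota_2$ is transverse in $E'$ to any finitely many subspaces given in advance.
\end{enumerate}

\emph{The case $a=1$.} Here $M=E'/\CC u$, and $L'_j$ injects into $M$ by Lemma~\ref{lem_lines}(i). Choose $w_j$ and $A_{1j}\subset L'_j$ successively for $j=1,\ldots,e$. By $(*)$, applied to subspaces containing $u$, each modification can be made to satisfy the hypothesis of Lemma~\ref{lem_modification}. Then $\mc G$ is almost balanced.

\emph{The case $a\ge2$.} Here $M=M_0\oplus(E')^a$, where $M_0=(\CC x)^a/U$ has dimension $a-2$. Any $a-2$ of the vectors $\psi_i(x)$ form a basis of $M_0$, since a nonzero $\ell$ vanishes at no more than one $s_i$. As $a\iota_1-2=(a-2)+a(r+1)$, we can choose an integer $N$ with
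\begin{gather*}
h(a-2)\le N\le(h+1)(a-2),\\
ha(r+1)\le ae\iota_2-N\le(h+1)a(r+1).
\end{gather*}
Cut the first $N$ terms of the periodic sequence $1,2,\ldots,a,1,2,\ldots$ into consecutive blocks $I_1,I_2,\ldots$ of length $a-2$, the last possibly shorter. (If $a=2$, then $N=0$ and there are no blocks.) There are at most $h+1$ blocks. Since $\iota_1-\iota_2\ge2$, we have $a\iota_2<a\iota_1-2$, and so $h+1\le e$. Put $I_j=\emptyset$ for the remaining $j\le e$. Take
$$A_{ij}=\CC x\oplus A'_{ij}\ \text{ if }i\in I_j,\qquad A_{ij}=A'_{ij}\ \text{ if }i\notin I_j,$$
with $A'_{ij}\subset L'_j$ of dimension $\iota_2-1$ or $\iota_2$ respectively. Then $\mc G=\mc G_0\oplus\mc G_1\oplus\cdots\oplus\mc G_a$, according to the decomposition of $M$.

Each full block twists $\mc G_0$ by $\OO(1)$, and at most one block is partial. So $\mc G_0$ is almost balanced of degree $N$, and its summands have degree $h$ or $h+1$. Choosing $w_j$ and the $A'_{ij}$ successively in $j$, we make $\mc G_1,\ldots,\mc G_a$ almost balanced, by $(*)$ and Lemma~\ref{lem_modification}. These bundles have rank $r+1$. Their degrees differ by at most $1$ and add up to $ae\iota_2-N$, so each degree lies between $h(r+1)$ and $(h+1)(r+1)$. Hence their summands also have degree $h$ or $h+1$.
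\end{proof}

\subsection{Smoothing the Union}

\begin{proof}[Proof of Theorem~\ref{thm_balanced}]
Take $w_j$, $y_{ij}$ and $A_{ij}=A_{y_{ij}}$ from Proposition~\ref{prop_linear}.

\emph{Step 1: the morphism.} For $\epsilon\ne0$ put $\alpha_i=\epsilon/(s-s_i)$ and $\beta_j=\epsilon/(t-t_j)$. We view sections of $\OO(da,de)$ as rational functions with poles of order at most $d$ along the curves $s=s_i$ and $t=t_j$. A basis consists of the products of one of $1,\alpha_i^k$ with one of $1,\beta_j^l$, where $1\le k,l\le d$. Consider
$$f=\tilde x+\sum_i\tilde u_i\alpha_i+\sum_j\tilde w_j\beta_j+\sum_{i,j}\tilde y_{ij}\alpha_i\beta_j,$$
with unknown coefficients in $V$. Expand $F_\kappa(f)$ in this basis, using
\begin{equation}\label{eq_partial}
\alpha_i\alpha_{i'}=\epsilon\,\frac{\alpha_i-\alpha_{i'}}{s_i-s_{i'}}\quad(i\ne i'),\qquad
\beta_j\beta_{j'}=\epsilon\,\frac{\beta_j-\beta_{j'}}{t_j-t_{j'}}\quad(j\ne j').
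\end{equation}
The coefficients are polynomials in $\epsilon$ and the unknowns. At $\epsilon=0$ their vanishing says that $\tilde x\in\wh X$, that $\tilde x+s\tilde u_i$ and $\tilde x+t\tilde w_j$ are lines on $X$, and that $\tilde y_{ij}\in S(\tilde x,\tilde u_i,\tilde w_j)$.

One solution is $\tilde x=x$, $\tilde u_i=u$, $\tilde w_j=w_j$, $\tilde y_{ij}=y_{ij}$. There the Jacobian is block triangular. Its diagonal blocks are surjective, by the smoothness of $X$, the freeness of the lines, and Proposition~\ref{prop_quadrics}(i). So the solution extends holomorphically to small $\epsilon$. Call the result $f_\epsilon$.

The expression for $f_\epsilon$ is a bilinear map on $\PP^a\times\PP^e$, restricted to the product of the rational normal curves $[1:\alpha_1:\cdots:\alpha_a]$ and $[1:\beta_1:\cdots:\beta_e]$. By \eqref{eq_partial}, as $\epsilon\to0$ each of these curves tends to the union of the coordinate lines through $[1:0:\cdots:0]$. On the product of the $i$-th and $j$-th lines the limiting map is $q_{y_{ij}}$, which has no zero. Hence, for small $\epsilon\ne0$, $f=f_\epsilon$ is a morphism $\Sigma\to X$ of class $(a,e)$.

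\emph{Step 2: global generation.} Interpret the twists by $\OO(-1,0)$ and $\OO(0,-1)$ as vanishing along $s=\infty$ and $t=\infty$. The map
\begin{equation}\label{eq_surj}
dF|_f:V\otimes H^0(\OO(a-1,e-1))\to\bigoplus H^0(\OO(ad_\kappa-1,ed_\kappa-1))
\end{equation}
is the Jacobian, with respect to the $\tilde y_{ij}$, of the coefficients of the $\alpha_i^k\beta_j^l$. At $\epsilon=0$ this Jacobian is surjective with kernel $\bigoplus A_{ij}$. So \eqref{eq_surj} is surjective for small $\epsilon$.

Restricting \eqref{eq_surj} to a fiber of $\pi$ shows that \eqref{eq_free} is surjective, so every fiber is free. Multiplying \eqref{eq_surj} by $H^0(\OO(1,0))$ shows that $H^1(f^*\wh T(0,-1))=0$, so sections of $f^*\wh T$ on a fiber extend to $\Sigma$. Hence $f^*\wh T$ and $f^*T_X$ are globally generated.

By Lemma~\ref{lem_E}, $H^i(\mc E_f(-1))=H^i(\wh{\mc E}_f(-1))$. This group vanishes for $i=1$, and for $i=0$ it is the kernel of \eqref{eq_surj}. Write the elements of that kernel as
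$$\sum_{i,j}\frac{v_{ij}}{(s-s_i)(t-t_j)}.$$
The resulting space of tuples $(v_{ij})$ tends to $\bigoplus A_{ij}$ as $\epsilon\to0$.

\emph{Step 3: the splitting type.} Let $\theta$ be one of the $\theta_k$. On the fiber $t=\theta$, the map $f$ restricts to $g=x'+\sum u'_i\alpha_i$, where $x'\to x$ and $u'_i\to u$. The fiber $\wh{\mc E}_f|_\theta$ is the space of $(v_i)\in V^a$ such that $dF|_g$ kills $\sum v_i/(s-s_i)$. Expand $dF|_g(\sum v_i\alpha_i)$ by \eqref{eq_partial}. At $\epsilon=0$ we get the independent conditions $v_i\in E$. So $\wh{\mc E}_f|_\theta$ tends to $E^a$.

The vector fields on the fiber which vanish at $s=\infty$ are the $\ell(s)\partial_s$ with $\deg\ell\le1$. The image of $\ell(s)\partial_s$ in $\wh{\mc E}_f|_\theta$ is
$$\ell(s)\,\partial_sg+g\sum_i\frac{\ell(s_i)}{s-s_i}.$$
Indeed, this expression differs from $\ell\,\partial_sg$ by a multiple of $g$, has only simple poles, and vanishes at infinity. Its residue at $s_i$ is $\ell(s_i)x+O(\epsilon)$. So for $a\ge2$ the subspace $\OO^2|_\theta$ tends to $U$. For $a=1$ the residues fill out $\langle x',u'_1\rangle$, which also tends to $U$.

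Thus $\mc E_f|_\theta$ tends to $M$, and the evaluation map
$$H^0(\mc E_f(-1))\to\bigoplus_{k\le l}\mc E_f|_{\theta_k}$$
tends to $\Psi_l$. For small $\epsilon\neq0$ it is therefore surjective for $l=h$ and injective for $l=h+1$. Since $H^1(\mc E_f(-1))=0$, we get $H^1(\mc E_f(-h-1))=0$ and $H^0(\mc E_f(-h-2))=0$. So every summand of $\mc E_f$ has degree $h$ or $h+1$.
\end{proof}

\section{Application: Strong Rational Simple Connectedness}\label{section_rsc}

In this section we assume $\sum d_\kappa^2\le n$ and $\dim X\ge5$. Then
\begin{equation}\label{eq_numerics}
\iota_1>\dd,\qquad\iota_1\ge5,\qquad 2\iota_1-\dim X=\iota_2+1+\sum(d_\kappa-1)^2\ge4 .
\end{equation}
We prove Theorem~\ref{thm_rsc} in four steps. Steps 1 and 2 compactify the general fiber of $ev$ to a complete intersection with small singular locus. Step 3 uses twisting surfaces to find lines in its smooth locus, and Step 4 concludes.

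\subsection*{Step 1: the space of maps}

For statements like the next lemma on arbitrary smooth complete intersections and hypersurfaces, obtained by other methods, see \cite{BVY} and \cite{Mis}. We give a direct proof in the range we need.

\begin{lem}\label{lem_dimension}
For every $e\ge0$, $\Mor_e(\PP^1,X)$ is irreducible of dimension $e\iota_1+\dim X$.
\end{lem}

\begin{proof}
Let $\mc R\subset V^2$ be the scheme of pairs $(x,u)$ with $F(sx+tu)\equiv0$. Let $R\subset\mc R$ be an irreducible subvariety, and let $\rho_1,\rho_2$ be the dimensions of the general fibers of its two projections onto their images.

\smallskip
\emph{Claim. We have $\rho_1+\rho_2\le2\iota_1$, and the inequality is strict unless the general $(x,u)\in R$ spans a free line.}

If $x$ and $u$ are dependent, then $\rho_1+\rho_2\le\dim X+1<2\iota_1$. Otherwise let $E$ be the kernel and $j$ the corank of
$$dF|_{sx+tu}:V\to H:=\bigoplus H^0(\OO(d_\kappa-1)),$$
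so that $\dim E=\iota_1+j$. The tangent spaces of the two fibers are $K_1\oplus0$ and $0\oplus K_2$, with $K_1,K_2\subset E$. This settles the case $j=0$ of free lines.

Suppose $j\ge1$. Let $I$ be the variety of triples $(x,u,[\phi])$, where $(x,u)\in R$ is general and $\phi=(\phi_\kappa)\in H^*$ is nonzero and kills the image of $V$. It is irreducible of dimension $\dim R+j-1$. Fix a point of $I$, and let $d$ be the largest $d_\kappa$ for which $\phi_\kappa\ne0$. Choose $\gamma\in\CC$ so that the numbers $b_\kappa=\phi_\kappa((s-\gamma t)^{d-1})$, for $d_\kappa=d$, are not all zero. Consider
$$I\to V\times\PP(H^*),\qquad(x,u,[\phi])\mapsto(u',[\phi]),\quad u'=u+\gamma x.$$
On the fiber through our point we have $x\in\wh X$ and $\sum\phi_\kappa(dF_\kappa|_{(s-\gamma t)x+tu'})=0$. A curve in this fiber would have a point at infinity $[x]\in X$ with $\sum_{d_\kappa=d}b_\kappa\,dF_\kappa|_x=0$, contradicting smoothness. So the map is generically finite.

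As $\dim H=\dd$, the general fiber of the map $(x,u)\mapsto u+\gamma x$ on $R$ therefore has dimension at most $\dd-j$. Its tangent space contains $(v,-\gamma v)$ for all $v\in K_1\cap K_2$. Hence $\rho_1+\rho_2\le(\iota_1+j)+(\dd-j)<2\iota_1$. This proves the Claim.

\smallskip
Let $e\geq 1$, and let $\mc C\subset V^{e+1}$ be the scheme of $(f_0,\ldots,f_e)$ with $(f_{i-1},f_i)\in\mc R$ for all $i$. It is defined by $\sum(ed_\kappa+1)$ equations, so each component $Z$ has dimension at least $e\iota_1+\dim\wh X$. Let $v_i$ and $\eta_i$ be the dimensions of the images of $Z$ under $f_i$ and under $(f_{i-1},f_i)$. Counting from either end gives
$$\dim Z\le v_0+\sum_{i=1}^e(\eta_i-v_{i-1}),\qquad\dim Z\le v_e+\sum_{i=1}^e(\eta_i-v_i).$$
Average these and apply the Claim. We find that $\dim Z=e\iota_1+\dim\wh X$, and that a general point of $Z$ is a chain of free lines. The locus of such chains is smooth, and each $f_i$ maps it smoothly to $\wh X\setminus0$. It is irreducible because the lines through a general point form an irreducible family. So $\mc C$ is an integral complete intersection.

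Finally, $\Mor_e(\PP^1,X)$ is a nonempty open subset of the subscheme of $\PP(V^{e+1})$ defined by $F(\sum f_it^i)\equiv0$. Replace $f_i$ by $\epsilon^{i^2}f_i$, and divide each equation by the largest possible power of $\epsilon$. Among tuples of integers with a given length and sum, the sum of squares is least exactly when the entries differ by at most $1$. So the equations at $\epsilon=0$ are those of $\mc C$. A projective complete intersection which specializes to an integral one of the same type is integral, and the lemma follows.
\end{proof}

\subsection*{Step 2: a compactification}

Let $e\ge m\ge4$, and choose the coordinate $t$ so that all $p_i$ are finite. Let $\wh X^\circ\subset\wh X\setminus0$ be the open set of points through which every line is free, and put $\mc B=(\wh X^\circ)^m$. For $\mathbf x=(x_i)\in\mc B$, consider the vector space of $V$-valued polynomials $f$ of degree at most $e$ such that $f(p_i)=\lambda_ix_i$ for some scalars $\lambda_i$. Its projectivization $\PP_{\mathbf x}$ has dimension $(n+1)(e+1)-mn-1$.

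Fix an equation $F_\kappa$, of degree $d$. Write $f=\lambda_ix_i+(t-p_i)g_i$, and apply \eqref{eq_polar} with $x=x_i$. We see that $F_\kappa(f)$ vanishes at $p_i$. For $1\le j<d$, its $j$-th Taylor coefficient at $p_i$ has the form $\lambda_i^{d-j}G_{\kappa ij}$, where
$$\deg G_{\kappa ij}=j,\qquad G_{\kappa ij}\equiv F_\kappa^{(j)}(g_i(p_i))\pmod{\lambda_i}.$$
Since $e\ge m$, the Taylor coefficients of order less than $d$ at the $p_i$ are $md$ independent functionals on polynomials of degree at most $de$. Complete them to a basis, and apply the $de+1-md$ additional functionals to $F_\kappa(f)$. Let $\mc M_{\mathbf x}\subset\PP_{\mathbf x}$ be defined by these forms and the $G_{\kappa ij}$, for all $\kappa$. Let $\mc M\to\mc B$ be the total family. The expected dimension of $\mc M_{\mathbf x}$ is
$$\Delta=e\iota_1-(m-1)\dim X.$$
For $e=m$, a compactification of this numerical type was found by Pan \cite{Pan}. Similar equations are used for enumerative purposes by Lian \cite{Lian}.

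\begin{prop}\label{prop_model}
Suppose $\Delta\ge1$ and let $\mathbf x$ be general. Then $\mc M_{\mathbf x}$ is an integral complete intersection of dimension $\Delta$, with canonical bundle $\OO(-\nu(e,m))$. It contains the fiber of $ev$ as a dense open subset, and its singular locus has codimension at least $4$. It is smooth at every point $f$ with the following property:
\begin{enumerate}
\item[$(\dagger)$] the zeros of $f$ on $\PP^1$ form a proper subset of $\{p_1,\ldots,p_m\}$, and $f'(p_i)\notin\CC x_i$ at each zero $p_i$.
\end{enumerate}
\end{prop}

\begin{proof}
A point of $\mc M_{\mathbf x}$ is an $f$ such that $F(f)\equiv0$, and such that $\langle x_i,f'(p_i)\rangle\subset\wh X$ whenever $\lambda_i=0$. Write $f=Qg$, where $g:\PP^1\to X$ is a morphism and $Q$ is a binary form. Let $k_i$ be the order of $Q$ at $p_i$, and let $k_0$ be the number of its other zeros, counted with multiplicity.

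Fix these numbers and $g$. Then $[x_i]$ varies in a set of dimension at most $\delta_i$, where $\delta_i=0$ if $k_i=0$, $\delta_i=\iota_1-1$ if $k_i=1$, and $\delta_i=\dim X$ if $k_i\ge2$. For $k_i=1$ this holds because $[x_i]$ equals $g(p_i)$ or lies on a free line through $g(p_i)$. By Lemma~\ref{lem_dimension}, the corresponding stratum of a general $\mc M_{\mathbf x}$ has dimension at most
$$\Delta-k_0(\iota_1-1)-\sum_{i=1}^m(k_i\iota_1-\delta_i).$$
On the part where $k_i=1$ and $[x_i]=g(p_i)$, we may replace $\delta_i$ by $0$. By \eqref{eq_numerics}, $\mc M_{\mathbf x}$ has dimension $\Delta$, and the locus where $Q$ is constant is dense. Since $m\ge4$, the locus where $(\dagger)$ fails has codimension at least $4$.

Let $f$ satisfy $(\dagger)$, with zeros $p_i$ for $i\in I$. Then $g$ passes through one of the general points $[x_i]$, so it is free. Near $f$, the scheme $\mc M\cap\{\lambda_i=0,\ i\in I\}$ is the scheme of pairs $(g,\mathbf x)$ such that
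\begin{itemize}
\item $g\in\Mor_{e-|I|}(\PP^1,X)$,
\item $x_i$ is proportional to $g(p_i)$ for $i\notin I$, and
\item $F(g(p_i)+sx_i)\equiv0$ for $i\in I$.
\end{itemize}
As $g$ and these lines are free, this scheme is smooth of dimension $\dim\mc B+\Delta-|I|$. So the tangent space of $\mc M$ at $f$ has dimension at most $\dim\mc B+\Delta$, and $\mc M$ is smooth there. By generic smoothness, so is $\mc M_{\mathbf x}$.

Thus $\mc M_{\mathbf x}$ is a normal complete intersection of positive dimension, and hence integral. The degrees of its equations add up to
$$\sum_\kappa\Big(m\binom{d_\kappa}2+d_\kappa(ed_\kappa+1-md_\kappa)\Big)=\dim\PP_{\mathbf x}+1-\nu(e,m),$$
which gives the canonical bundle.
\end{proof}

Since every equation has degree at least $1$, the last identity shows that $\Delta\ge\nu-1$. From now on we assume $\nu=\nu(e,m)\ge2$. Then the proposition applies, and $ev$ is dominant with irreducible general fiber.

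\subsection*{Step 3: lines in the smooth locus}

Let $W$ be the variety of pointed free lines on $X$. It is smooth over $X$, with relative tangent bundle $T_{W/X}$ of rank $r$. A map $\PP^1\to W$ amounts to a surface ruled by free lines, together with a section $\sigma$. The pullback of $T_{W/X}$, which we write $T_{W/X}|_\sigma$, is $\pi_*\mc N(-\sigma)$, where $\mc N$ is the normal sheaf of the surface in $\PP^1\times X$ (\cite{DeL}, Proposition 5.7).

\begin{lem}\label{lem_scroll}
There is a surface ruled by free lines, isomorphic to $\mathbb F_0$ or $\mathbb F_1$, with a section $D$ of degree $e$ such that $D^2=m$ and $H^1(T_{W/X}|_D)=0$.
\end{lem}

\begin{proof}
Write $m=2k$ or $m=2k-1$. It suffices to find such a surface with a section $\sigma$ of degree $e-k$, with $\sigma^2=m-2k$, such that all summands of $T_{W/X}|_\sigma$ have degree at least $k-1$. We then take for $D$ a smooth curve linearly equivalent to $\sigma$ plus $k$ fibers, so that $T_{W/X}|_D=T_{W/X}|_\sigma(-k)$. Note that
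$$\nu-2=e\iota_2+r-m(r+\iota_2)/2 .$$

If $m=2k$, then $\nu\ge2$ says that $(e-k)\iota_2\ge(k-1)r$. Theorem~\ref{thm_main} gives a $k$-twisting surface of class $(1,e-k)$, as required.

Let $m=2k-1$, so that $k\ge3$. The general fiber $Y$ of $W\to X$ is a complete intersection of index $(r+\iota_2)/2\ge2$, so it is covered by lines. Let $C_0\subset Y$ be a line through a general point. Then $T_{W/X}|_{C_0}=T_Y|_{C_0}$ has degree $(r+\iota_2)/2$. It has one summand $\OO(2)$, and the other summands have degree $0$ or $1$.

At $e-k$ general points $[u_j]\in C_0$ we attach curves $C_j\subset W$. The curve $C_j$ is the ruling of a quadric $q_y$, with $y\in S(x,u_j,w_j)$, pointed by $s=0$. We have $H^0(T_{W/X}|_{C_j}(-1))=A_y$, and evaluation at the node is the projection $A_y\to E_{u_j}/\langle x,u_j\rangle$. By \eqref{eq_mobile}, Lemma~\ref{lem_lines} and Proposition~\ref{prop_quadrics}, for general $w_j$ and $y$ this map is injective, and its image is transverse to any finitely many given subspaces. Let $\mc G$ be the modification of $T_Y|_{C_0}$ along all these images, chosen successively so that Lemma~\ref{lem_modification} applies.

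All components of the comb $\bigcup C_j$ are free in $W$, so the comb can be smoothed (\cite{Kol}, II.7.6). A smoothing $\sigma$ has degree $e-k$ in $X$. The self-intersection of the marked section is the degree of a line bundle on $W$, which has degree $-1$ on $C_0$ and $0$ on the teeth. So $\sigma^2=-1$, and the ruled surface is $\mathbb F_1$.

Twist $T_{W/X}$ on the comb by a line bundle of degree $-1$ on each tooth and of total degree $-k$. The space of sections is then $H^0(\mc G(-k))$. By semicontinuity and equality of Euler characteristics,
$$h^1(T_{W/X}|_\sigma(-k))\le h^1(\mc G(-k)).$$
It remains to show that all summands of $\mc G$ have degree at least $k-1$.

If $\iota_2=r$, each summand has been raised $e-k\ge k-1$ times. Suppose $\iota_2<r$. The modifications raise only summands of degree $0$ until the step at which these are exhausted. After that step all degrees are $1$ or $2$, and from then on the bundle stays almost balanced. The inequality $\nu\ge2$ says that $\mc G$ has slope at least $k-1\ge2$. So that step has occurred, $\mc G$ is almost balanced, and we are done.
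\end{proof}

\begin{lem}\label{lem_line}
For general $\mathbf x$, a general point of $\mc M_{\mathbf x}$ lies on a line contained in the smooth locus of $\mc M_{\mathbf x}$.
\end{lem}

\begin{proof}
Since $H^1(T_{W/X}|_D)=0$, the map $\Mor(\PP^1,W)\to\Mor(\PP^1,X)$ is smooth at $D$. By Lemma~\ref{lem_dimension}, a general $g\in\Mor_e(\PP^1,X)$ therefore lifts to a section as in Lemma~\ref{lem_scroll}. Let $\PP(\mc S)$ be the ruled surface, where $\mc S\subset V\otimes\OO$ is an almost balanced subbundle of rank $2$. There is an exact sequence
$$0\to\OO\xrightarrow{\ g\ }\mc S(e)\to\OO(m)\to0 .$$
Let $\Lambda\subset H^0(\mc S(e))$ be the preimage of the span of $\prod(t-p_i)$. It has dimension $2$. Every $f\in\Lambda$ satisfies $F(f)\equiv0$ and $f(p_i)\in\CC x_i$, where $[x_i]=g(p_i)$.

If $f\in\Lambda\setminus\CC g$, then $f$ can vanish only at the $p_i$, and at a zero we have $f'(p_i)\in\mc S|_{p_i}\setminus\CC x_i$. Moreover $f$ does not vanish at all the $p_i$, because $\mc S(e-m)$ is almost balanced of degree $-m$ and so has no sections. Thus $\PP(\Lambda)$ lies in $\mc M_{\mathbf x}$, and all its points satisfy $(\dagger)$.
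\end{proof}

\subsection*{Step 4: conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_rsc}]
We must show that $\mc M_{\mathbf x}$ is rationally connected. If $\Delta\le3$, it is a smooth Fano variety, and we are done. Otherwise its affine cone is a complete intersection which is regular in codimension $3$. Such a cone is factorial, by Grothendieck's theorem (\cite{SGA2}, XI, Corollaire 3.14). So every nonzero effective Weil divisor on $\mc M_{\mathbf x}$ is a hypersurface section, and meets every line.

Take a resolution which is an isomorphism over the smooth locus, and let $Z$ be the base of its maximal rationally connected fibration. This fibration is proper over an open subset of $Z$, and every rational curve meeting a very general fiber lies in that fiber (\cite{Kol}, IV.5). Suppose $\dim Z>0$. The preimage of a general divisor on $Z$ then gives a nonzero effective divisor on $\mc M_{\mathbf x}$. It misses the line of Lemma~\ref{lem_line} through a very general point, a contradiction.
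\end{proof}

\begin{cor}
If $\sum d_\kappa^2\le n$ and $\dim X\ge5$, then $X$ is strongly rationally simply connected. More precisely, for $e\ge m\ge4$ with $\nu(e,m)\ge2$, the space $\mc M_{0,m}(X,e)$ of $m$-pointed maps with smooth domain is irreducible, and it dominates $X^m$ with rationally connected general fiber.
\end{cor}

\begin{proof}
Irreducibility follows from Lemma~\ref{lem_dimension}. By Theorem~\ref{thm_rsc}, the general fiber over $X^m$ dominates the rational variety $\mc M_{0,m}$ with irreducible, rationally connected general fiber. So it is rationally connected by \cite{GHS}. For $m<4$, the general fiber of $\mc M_{0,4}(X,e)\to X^m$ is rationally connected for large $e$, by the same argument applied to its map to $X^{4-m}$. It dominates the general fiber of $\mc M_{0,m}(X,e)\to X^m$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem_line} is false for $\nu\le1$, since a free line has anticanonical degree at least $2$. When $\mc M_{\mathbf x}$ is smooth of positive dimension, for instance when $1\le\Delta\le3$, it is rationally connected if and only if $\nu\ge1$. The same equivalence would hold in general if $\mc M_{\mathbf x}$ had canonical singularities. We have not proved this, so the case $\nu=1$ and the converse of Theorem~\ref{thm_rsc} are not settled here.
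\end{rmk}

\end{document}
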